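\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\PSp}{{\operatorname{S}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\RLG}{{R_\bL^\bG}}
\newcommand{\RTG}{{R_\bT^\bG}}
\newcommand{\sRLG}{{{}^*R_\bL^\bG}}
\newcommand{\tw}[1]{{}^#1\!}
\let\eps=\epsilon
\let\la=\lambda
\let\vhi=\varphi

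\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Zeroes on non-semisimple elements]
      {Zeroes of characters of finite groups of Lie type\\
       on non-semisimple elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every non-trivial irreducible character of a finite quasi-simple
group of Lie type in characteristic $p$ vanishes on some $p$-singular element,
except in linear and unitary groups of dimension at most~5, Suzuki groups,
small Ree groups, $\PSp_4(3)$ and $G_2(3)$. All of these types do give
exceptions. This settles the case left open in a vanishing theorem of L\"ubeck
and Malle. We also show that the possible exception for $E_8(q)$ in their
theorem does not occur.
\end{abstract}

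\maketitle

\section{Introduction}   \label{sec:intro}
By a theorem of Burnside, every non-linear irreducible character of a finite
group has a zero. One may ask for a zero whose order is divisible by a given
prime $\ell$. For quasi-simple groups this question arose in the study of
simple endotrivial modules \cite{LMS,LaM}. L\"ubeck and Malle
\cite[Thms.~1 and~6.1]{LM} proved that such a zero exists when $\ell$ is odd
and the $\ell$-rank is at least~3, up to a list of exceptions. That list
contains all groups of Lie type in characteristic~$\ell$. They give examples
in $\SL_2(q)$, $\SL_3(q)$, $\SU_3(q)$ and $\tw2G_2(q)$, and expect that only
groups of small Lie rank really occur \cite[Rem.~6.2]{LM}. The closest result
in defining characteristic known to us is due to Pellegrini and Zalesski
\cite[Thm.~1.1]{PZ}, who treat the irreducible characters that are
\emph{constant} on the $\ell$-singular elements.

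Here we confirm this expectation, with the optimal list of types, for all
primes including~2 and with no hypothesis on the $\ell$-rank. A quasi-simple
group is said to be of Lie type in characteristic $p$ if its simple quotient
is $\bG^F/Z(\bG^F)$ for a simple, simply connected algebraic group $\bG$ in
characteristic $p$ with Steinberg endomorphism $F$. (So the Tits group counts
as sporadic.)

\begin{thmA}   \label{thmA:defchar}
 Let $G$ be a finite quasi-simple group of Lie type in characteristic~$p$.
 Every non-trivial $\chi\in\Irr(G)$ vanishes on some $p$-singular element,
 unless $G/Z(G)$ is one of the following, with $q$ a power of $p$:
 \begin{enumerate}[\rm(1)]
  \item $\PSL_n(q)$ or $\PSU_n(q)$ with $n\le5$;
  \item $\tw2B_2(q)$ or $\tw2G_2(q)$; or
  \item $\PSp_4(3)$ or $G_2(3)$, with $p=3$.
 \end{enumerate}
 Conversely, a non-trivial irreducible character without $p$-singular zeroes
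 exists for every simple group in~{\rm(2)} and~{\rm(3)}, and, for each $p$, for
 all but finitely many of the simple groups in~{\rm(1)}.
\end{thmA}

In particular there are no exceptions when $\bG$ has rank at least~5, and this
bound is best possible in every characteristic. The list in \cite{LM} also
contains a character of $E_8(q)$ for which the question was not decided. We
find an $\ell$-singular zero of that character and so obtain:

\begin{thmA}   \label{thmA:zeroes}
 Let $\ell$ be an odd prime, $G$ a finite quasi-simple group of $\ell$-rank at
 least~3, and $1_G\ne\chi\in\Irr(G)$ a character without $\ell$-singular
 zeroes. Then one of the following holds:
 \begin{enumerate}[\rm(1)]
  \item $G/Z(G)$ is listed in Theorem~\ref{thmA:defchar}, with $p=\ell$;
  \item $\ell=5$, $G=\PSL_5(q)$ with $5\|(q-1)$ or $G=\PSU_5(q)$ with
   $5\|(q+1)$, and $\chi$ is unipotent of degree $q^2\Phi_5$, respectively
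   $q^2\Phi_{10}$; or
  \item $\ell=5$, $G=Ly$ and $\chi$ has degree $48174$ or $11834746$.
 \end{enumerate}
\end{thmA}

The proof has two main steps. The first adapts to non-toral Levi subgroups the
method of playing off several maximal tori against each other, as used in
\cite{MSW} and \cite[Thm.~4.1]{LM}. This leaves a short list of Lusztig
series, which however involves groups of unbounded rank. For these we use the
results of Green, Lehrer and Lusztig \cite{GLL} and of Digne, Lehrer and
Michel \cite{DLM} on regular unipotent elements to reduce to semisimple
characters, and then produce zeroes by cancellation in an explicit character
sum. The Atlas \cite{Atl} is needed only for $\Sp_6(2)$, for one character of
$\tw3D_4(2)$, and for the examples in Theorem~\ref{thmA:defchar}(3).
\medskip

Section~\ref{sec:values} provides the general criteria. They are applied to
linear and unitary groups in Section~\ref{sec:A}, to the other classical groups
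in Section~\ref{sec:BCD} and to exceptional groups in Section~\ref{sec:exc}.
The proofs of Theorems~\ref{thmA:defchar} and~\ref{thmA:zeroes} are completed
in Section~\ref{sec:final}.

\section{Character values on regular elements}   \label{sec:values}

In this section we derive necessary conditions for a character to have no
$p$-singular zero. Let $\bG$ be simple and simply connected over
$K=\overline{\FF}_p$, with Steinberg endomorphism $F$ such that $G=\bG^F$ is
quasi-simple. Let $\bG^*$ be the dual group and $G^*=\bG^{*F}$. For semisimple
$t\in G^*$ we write $\cE(G,t)$ for the rational Lusztig series. We refer to
\cite{DM,GM} for Deligne--Lusztig theory and to \cite[Chap.~25]{MT} for
$\Phi_d$-tori, where $\Phi_d$ is the $d$th cyclotomic polynomial. A reductive
group is of \emph{type $A$} if all its simple factors are.

We call $\chi\in\Irr(G)$ \emph{zero-free} if $\chi(g)\ne0$ for all
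$p$-singular $g\in G$. For semisimple $s\in G$ the group $C_\bG(s)$ is
connected and has an $F$-stable regular unipotent element $u$. Then $su$ is a
\emph{regular} element of $G$. It is $p$-singular precisely when $s$ is
non-regular, that is, when $C_\bG(s)$ is not a torus.

\subsection{Lusztig restriction}
An $F$-stable Levi subgroup $\bL$ of $\bG$ is called \emph{admissible} if it
contains $C_\bG(s)$ for some non-regular semisimple $s\in G$.

\begin{lem}   \label{lem:levi}
 Let $\chi\in\cE(G,t)$ be zero-free and $\bL$ admissible. Then
 $\sRLG(\chi)\ne0$, and $t$ has a $G^*$-conjugate in $\bL^*$. In particular,
 $t$ lies in a torus dual to some $F$-stable maximal torus of $\bL$.
\end{lem}

\begin{proof}
If $C_\bG(s)\le\bL$ and $u\in C_G(s)$ is unipotent, the character formula
\cite[Prop.~12.2]{DM} gives
\begin{equation}   \label{eq:curtis}
 \chi(su)=\sRLG(\chi)(su).
\end{equation}
So $\chi$ occurs in $\RLG(\psi)$ for some $\psi\in\cE(\bL^F,t')$. All
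constituents of $\RLG(\psi)$ lie in $\cE(G,t')$ by \cite[Prop.~3.3.20]{GM}, so
$t'$ is conjugate to $t$.
\end{proof}

\subsection{Semisimple characters}
For an $F$-stable maximal torus $\bT$ of $\bG$ let $\Irr_t(\bT^F)$ be the set
of characters which correspond by duality to the $G^*$-conjugates of $t$ in
$\bT^{*F}$. Summing over all such tori, set
$$\Theta_t:=\frac1{|G|}\sum_{\bT}|\bT^F|
  \sum_{\theta\in\Irr_t(\bT^F)}\RTG(\theta).$$
The \emph{semisimple} characters of $G$ are, up to sign, the Alvis--Curtis
duals of the constituents of the Gelfand--Graev characters. Those in
$\cE(G,t)$ form one orbit under the diagonal automorphisms, and their
arithmetic mean is $\pm\Theta_t$. There is just one if $C_{\bG^*}(t)$ is
connected, and $\Theta_1=1_G$. See \cite[Chap.~14]{DM} and \cite[\S15]{Bo}.

Part~(a) below is a counterpart for regular elements of the formulae on
semisimple elements in \cite[\S2]{GuM}.

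\begin{prop}   \label{prop:ss}
 Let $su\in G$ be regular and $\chi\in\cE(G,t)$.
 \begin{enumerate}[\rm(a)]
  \item Let $W(s)$ be the Weyl group of $C_\bG(s)$, and $\bT_w\le C_\bG(s)$
   an $F$-stable maximal torus of type $w\in W(s)$. Then
   $$\Theta_t(su)=\frac1{|W(s)|}\sum_{w\in W(s)}\sigma(\bT_w),\quad
     \text{where }\ \sigma(\bT):=\sum_{\theta\in\Irr_t(\bT^F)}\theta(s).$$
  \item If $\chi$ is zero-free, and $p$ is good or $\chi$ is uniform, then
   $\chi$ is semisimple.
  \item If $\chi$ is semisimple, and $C_{\bG^*}(t)$ or $Z(C_\bG(s))$ is
   connected, then $\chi(su)=\pm\Theta_t(su)$.
 \end{enumerate}
\end{prop}

\begin{proof}
Put $\bC=C_\bG(s)$. Green functions take the value~1 on regular unipotent
elements \cite[Thm.~9.16]{DL}, so \cite[Thm.~4.2]{DL} gives
$$\RTG(\theta)(su)=\frac1{|\bC^F|}\sum_{x\in G,\ x^{-1}sx\in\bT}
  \theta(x^{-1}sx).$$
Hence $\Theta_t(su)=\sum_{\bT\le\bC}\sigma(\bT)\,|\bT^F|/|\bC^F|$. The
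$\bC^F$-class of $\bT$ has total weight $|N_{\bC^F}(\bT):\bT^F|^{-1}$ in this
sum. This is the proportion of the $w\in W(s)$ which label that class,
whence~(a).

If $p$ is good, irreducible characters which are not semisimple vanish on all
regular unipotent elements, see \cite{GLL,DLM} or \cite[Chap.~14]{DM}. For any
$p$, any regular unipotent $v\in G$ and $\theta\in\Irr_t(\bT^F)$ we have
$\RTG(\theta)(v)=1=\langle\RTG(\theta),\Theta_t\rangle$. So
$\chi(v)=\langle\chi,\Theta_t\rangle$ if $\chi$ is uniform. This proves~(b).

In~(c) we may assume that $Z(\bC)$ is connected. Let $\bG\le\tilde\bG$ be a
regular embedding. By the Lang--Steinberg theorem
$\tilde\bG^F=G\,(Z(\bC)Z(\tilde\bG))^F$, and the second factor centralises
$su$. So all semisimple characters in $\cE(G,t)$ agree on $su$.
\end{proof}

Recall from \cite{Lu} that a unipotent character is uniform if it forms a
family by itself, as is always the case in type $A$. If $Z(\bG)=1$, Jordan
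decomposition preserves multiplicities in Deligne--Lusztig characters up to
sign. Then $\chi\in\cE(G,t)$ is uniform if and only if the corresponding
unipotent character of $C_{G^*}(t)$ is.

\subsection{Unipotent characters}
A unipotent character has \emph{$\Phi_d$-defect zero} if $\Phi_d$ divides its
degree polynomial as often as it divides the order polynomial of $G$. In the
statements involving $\Phi_d$ we assume that $F$ is a Frobenius endomorphism.

\begin{lem}   \label{lem:unip}
 Let $\chi\ne1_G$ be a zero-free unipotent character.
 \begin{enumerate}[\rm(a)]
  \item The prime $p$ is bad, and $\chi$ is not uniform.
  \item Let $s\in G$ be non-regular semisimple such that $\bL=C_\bG(s)$ is a
   Levi subgroup of type $A$. Then $\langle\chi,\RLG(1)\rangle\ne0$. If
   $Z^\circ(\bL)$ contains a non-trivial $\Phi_d$-torus, then $\chi$ is not of
   $\Phi_d$-defect zero.
  \item Assume that the centraliser of a Sylow $\Phi_d$-torus is a torus $\bT$
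   and that all minimal non-toral $d$-split Levi subgroups are as in~{\rm(b)}.
   Then the degree polynomial of $\chi$ does not take the value $\pm1$ at a
   primitive $d$th root of unity $\zeta$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part~(a) is Proposition~\ref{prop:ss}(b). In~(b) let $u\in\bL^F$ be regular
unipotent. The unipotent characters of $\bL^F$ are uniform and have $s$ in
their kernel, so all but the trivial one vanish on $su$. Thus
$\chi(su)=\langle\sRLG(\chi),1\rangle$ by~\eqref{eq:curtis}. The last claim
in~(b) holds as characters of $\Phi_d$-defect zero are $d$-cuspidal
\cite[\S2]{BMM}.

In~(c), the degree polynomial of $R_{\bT'}^\bG(1)$ vanishes at $\zeta$ unless
$\bT'$ is $G$-conjugate to $\bT$. So the value in question is
$c\,\langle\chi,\RTG(1)\rangle$ with $c$ independent of $\chi$, and $1_G$
shows that $c=1$. For $d$-split $\bL\ge\bT$ put $W_\bL=N_{\bL^F}(\bT)/\bT^F$.
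By \cite[Thm.~3.2]{BMM} there are signed bijections between $\Irr(W_\bL)$ and
the constituents of $R_\bT^\bL(1)$ which turn induction into Lusztig
induction. If $\langle\chi,\RTG(1)\rangle=\pm1$, then $\chi$ and $1_G$
correspond to distinct linear characters $\psi,\psi_0$ of $W_\bG$. The trivial
character of $\bL^F$ also corresponds to a linear character, which must be
$\psi_0|_{W_\bL}$ as $1_G$ occurs in $\RLG(1)$. The reflection group $W_\bG$
is generated by the $W_\bL$ with $\bL$ minimal non-toral. So $\psi$ and
$\psi_0$ differ on one of these, and then $\langle\chi,\RLG(1)\rangle=0$,
contrary to~(b).
\end{proof}

\section{Linear and unitary groups}   \label{sec:A}

In this section $G=\SL_n^\eps(q)$, which is $\SL_n(q)$ for $\eps=1$ and
$\SU_n(q)$ for $\eps=-1$. We write $\mu_k\le K^\times$ for the group of $k$th
roots of unity, and $\omega,i\in K$ for elements of order~3 and~4 when these
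exist.

The $F$-stable maximal tori of $\GL_n$ are labelled by cycle types of
permutations. Put $\vhi(x)=x^{\eps q}$. For an $F$-stable element of such a
torus, a $d$-cycle carries eigenvalues $x,\vhi(x),\ldots,\vhi^{d-1}(x)$ with
$\vhi^d(x)=x$. For $d\ge2$ let $y_d$ be such a string with $x$ of order
$(q^d-\eps^d)/(q-\eps)$. Its entries have product~1. Comparing the order of $x$
with $q^e-\eps^e$ for the proper divisors $e$ of $d$ shows that they are
distinct, unless $\eps=-1$ and $(d,q)\in\{(2,2),(2,3),(3,2)\}$.

\begin{thm}   \label{thm:A}
 For $n\ge6$, the only zero-free character of $\SL_n^\eps(q)$ is $1_G$.
\end{thm}

\begin{proof}
Let $1_G\ne\chi\in\cE(G,t)$ be zero-free. By Proposition~\ref{prop:ss}(b),
$\chi$ is semisimple and $t\ne1$. Let $\hat t\in\GL_n^\eps(q)$ be a preimage
of $t$. Centralisers of semisimple elements of $G$ are Levi subgroups, so
Lemma~\ref{lem:levi} applies to every such element with a repeated eigenvalue.

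(a) The element $(1,1,y_{n-2})$ shows that $\hat t$ lies in a torus with an
$(n-2)$-cycle. Next take $(1,1,c,z)$, where $z$ is the $\vhi$-orbit of an
element of order $q^{n-3}-\eps^{n-3}$, and $c$ makes the determinant~1. It
shows that $\hat t$ lies in a torus with an $(n-3)$-cycle. As $2n-5>n$, some
eigenvalue $x$ of $\hat t$ is carried by both cycles, whence $\vhi(x)=x$.
After scaling, $\hat t=(a,b,1,\ldots,1)$.

(b) Assume $(\eps,q)\ne(-1,2)$. For $n=6$, $n=8$ and $n\ge9$ use the elements
$(y_3,y_3)$, $(y_4,y_4)$ and $(y_3,y_3,y_{n-6})$, respectively. They place
$\hat t$ in a torus all of whose cycles have length at least~3. Each of these
carries an eigenvalue~1, hence only that eigenvalue, so $t=1$. For $n=7$ the
element $(y_3,y_3,1)$ shows in the same way that at most one of $a,b$ differs
from~1, and then $(y_2,y_2,y_3)$ gives $t=1$. For $\SU_7(3)$ replace the last
element by $(z,z,-y_3)$, with $z$ the $\vhi$-orbit of an element of order~8.

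(c) Finally let $G=\SU_n(2)$. Here $a,b\in\mu_3$, so $\hat t=(\omega^{e_k})_k$,
where $e$ is $(j,0,\ldots,0)$, $(j,j,0,\ldots,0)$ or $(1,2,0,\ldots,0)$ with
$j\in\{1,2\}$. As $\hat t$ is not conjugate to a proper scalar multiple,
$C_{\bG^*}(t)$ is connected. Take
$s=(s_k)_k=(\omega,\omega,\omega^2,\omega^2,1,\ldots,1)$. The elements of
$\Irr_t(\bT_w^F)$ correspond to the rearrangements $e'$ of $e$ fixed by $w$.
Their values at $s$ are $\la(\prod_k s_k^{e'_k})$, with $\la$ a faithful
character of $\mu_3$. By Proposition~\ref{prop:ss}(a) and the orbit counting
lemma, $\Theta_t(su)$ is the sum of these values over the $W(s)$-orbits of
rearrangements. In the three cases this is
$$\sum_x\la(x)^j,\qquad \sum_{\{x,y\}}\la(xy)^j,\qquad\sum_{(x,y)}\la(xy^2),$$
with $x,y\in\mu_3$ not necessarily distinct. All three sums are zero, so
$\chi(su)=0$.
\end{proof}

The bound on $n$ cannot be lowered:

\begin{prop}   \label{prop:examples}
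 Let $2\le n\le5$ and suppose that $q-\eps$ has a prime divisor
 $r>(n!)^2+1$. Then $G=\SL_n^\eps(q)$ has a non-trivial zero-free character
 with $Z(G)$ in its kernel.
\end{prop}

\begin{proof}
Let $a\in K^\times$ have order $r$. Let $t$ be the image of $(a,1,\ldots,1)$ if
$n\ne4$, and of $(a,a,1,1)$ if $n=4$. Then $C_{\bG^*}(t)$ is connected, with
Weyl group $W_t$ say, and
$$\chi=\pm\Theta_t=\pm\frac1{|W_t|}\sum_{w\in W_t}R_{\bT_w}^\bG(\theta_w)$$
is irreducible. The $\theta_w$ have order $r$, so are trivial on $Z(G)$.

Let $sv$ be the Jordan decomposition of a $p$-singular element. The eigenvalues
of $s$ include a repeated $\vhi$-orbit, necessarily of length~1 or~2. Hence $s$
has a $\vhi$-fixed eigenvalue if $n\ne4$, and a $\vhi$-stable pair of
eigenvalues if $n=4$. So $s$ is conjugate into one of the $\bT_w$. By
\cite[Thm.~4.2]{DL}, $\pm|W_t|\chi(sv)$ is a sum of terms $\theta_w(s')Q$, one
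for each $w$ and each conjugate $s'\in\bT_w^F$ of $s$, where $Q$ is a value of
a Green function of $C_\bG(s)$. Each $Q$ is a product of Green polynomials
evaluated at powers of $\eps q$, so $Q\equiv1\pmod q$, see \cite[III.7]{Mac}
and \cite{Ka}. The number of terms is positive and at most $(n!)^2<r-1\le q$.
So the sum is an integral combination of fewer than $r$ distinct $r$th roots of
unity, with coefficients that are non-zero modulo $q$. Hence it is not zero.
\end{proof}

\section{Symplectic and orthogonal groups}   \label{sec:BCD}

In this section $G$ is $\Sp_{2n}(q)$ with $n\ge2$, $\Spin_{2n+1}(q)$ with
$n\ge3$ and $q$ odd, or $\Spin_{2n}^\pm(q)$ with $n\ge4$. \emph{We exclude
$\Sp_4(2)$, $\Sp_4(3)$ and $\Sp_6(2)$.} We show that $1_G$ is the only
zero-free character.

\subsection{Maximal tori}   \label{subsec:tori}
Let $\bH$ be $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$, respectively. A semisimple
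element of $\bH$ has \emph{coordinates} $(x_1,\ldots,x_n)$ if its eigenvalues
are the $x_j^{\pm1}$, with a further~1 in type $B_n$. The $F$-stable maximal
tori have signed cycle types, see \cite[\S2.1]{LM}. We write $d^\eps$ for a
cycle of length $d$ and sign $\eps$. It contributes a factor $\mu_{q^d-\eps}$,
and an element $x$ of that factor contributes the coordinates
$x,x^q,\ldots,x^{q^{d-1}}$. In type $D_n$ the product of all signs is the type
of the quadratic form. A $k$-cycle in a Levi factor $\GL_m^\eps(q^d)$ gives a
cycle of length $dk$ and sign $\eps^k$. Dual tori have the same cycle type.

If $\bH$ is orthogonal and $q$ is odd, an element of $\bH^F$ lifts to $G$
precisely when its spinor norm is trivial. On a maximal torus the spinor norm is
the product of the quadratic characters of the cyclic factors. We use the same
notation for an element and a lift. Its centraliser in $\bG$ is determined by
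the roots vanishing on it, so can be read off from the coordinates. In
$\SO_8^-(q)$, $q$ odd, the element $-1$ has non-trivial spinor norm, so one of
$\pm s$ always lifts. We make this change of sign without further mention.

Let $b_\eps$ be a generator of $\mu_{q-\eps}$. For $d\ge2$ let $y(d^\eps)$ be
the string of coordinates of a generator of $\mu_{q^d-\eps}$ if $\bH$ is
symplectic, and of its square otherwise. The corresponding $2d$ eigenvalues are
distinct, unless $d^\eps=2^+$ and either $q=2$, or $q=3$ and the square was
taken, see \cite[proof of Lemma~2.1]{LM}.

Let $t\in G^*$ be semisimple with preimage $\hat t\in\bH^*$. Then
$F(\hat t)=\eta\hat t$ with $\eta=\pm1$. In type $C_n$ we have $\hat t=t$ and
$\eta=1$; otherwise $\hat t$ is determined up to sign. Put
$\vhi(x)=\eta x^q$. We will use the following two facts about any $F$-stable
maximal torus containing $t$.
\begin{itemize}
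 \item A cycle $d^\eps$ carries coordinates $x,\vhi(x),\ldots,\vhi^{d-1}(x)$
  of $\hat t$, with $\vhi^d(x)=x^\eps$.
 \item If $\eta=1$ and $\bH^*$ is orthogonal, the type of an even-dimensional
  eigenspace of $\hat t$ for the eigenvalue $x=\pm1$ is the product of the
  signs of the cycles carrying $x$.
\end{itemize}
Coordinates are always compared up to inversion.

\subsection{Symbols}
We use symbols, hooks and cohooks as in \cite[\S3]{LM}. Asai's theorem
\cite[Thm.~3.2]{LM} says that Lusztig restriction of unipotent characters to
the centraliser of the torus factor of a cycle $d^+$, respectively $d^-$, is
given by a signed sum over the removals of $d$-hooks, respectively
$d$-cohooks. An entry of a symbol is a \emph{single} if it occurs in only one
row. A character whose symbol has at most two singles forms a family by itself
\cite[Chap.~4]{Lu}, so is uniform.

\begin{lem}   \label{lem:symbol}
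 Let $\cS'$ be obtained from the symbol $\cS$ by removing a $d$-hook, and
 $\cS''$ by removing a $d$-cohook. If $\cS'$ and $\cS''$ have the same
 multiset of entries, then $\cS$ has no more singles than $\cS'$.
\end{lem}

\begin{proof}
Both operations replace an entry $x+d$ by $x$, with the same $x$. If $\cS$ has
more singles than $\cS'$, then $x$ and $x+d$ are both singles of $\cS$. The
hook forces them into different rows, and the cohook forces them into the same
row.
\end{proof}

\subsection{Non-unipotent characters}
We first determine the series not excluded by Lemma~\ref{lem:levi}.

\begin{prop}   \label{prop:series}
 Let $\chi\in\cE(G,t)$ be zero-free, with $t\ne1$. Then we can choose $\hat t$
 to be $F$-stable and of one of the following forms:
 \begin{enumerate}[\rm(1)]
  \item $(a,1,\ldots,1)$, where $n\ge3$, $q\le3$, $G\ne\Spin_8^+(3)$, and $a$
   is carried by a cycle $1^-$ in every $F$-stable maximal torus containing $t$;
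  \item $(-1,1,\ldots,1)$, with $G=\Spin_{2n+1}(q)$;
  \item $(-1,\ldots,-1)$, with $G=\Sp_{2n}(q)$ and $q$ odd;
  \item $(-1,-1,1,1)$, with $G=\Spin_8^-(q)$ and $q$ odd; or
  \item $(a,a,1,1)$, with $G=\Spin_8^-(q)$, $q\le4$ and $a$ of order $q+1$.
 \end{enumerate}
\end{prop}

\begin{proof}
All elements of $G$ named in this proof are non-regular and their centralisers
are Levi subgroups. We apply Lemma~\ref{lem:levi} to these. In steps (a)--(f)
we show that (3), (4) or~(5) holds, or else $\eta=1$ and
$\hat t=(a,1,\ldots,1)$.

(a) Put $m=n-2$ in type $D_n$ and $m=n-1$ otherwise. Assume that $m\ge3$, or
that $m=2$ in type $C_3$. The elements $(y(m^\pm),1,\ldots,1)$ place $t$ in a
torus with a cycle $m^+$ and in one with a cycle $m^-$. As $2m>n$, some
coordinate $x$ is carried by both. So $x=\vhi^m(x)=x^{-1}$, that is, $x=\pm1$.

If $\eta\ne1$, then $\vhi$ interchanges $1$ and $-1$, so these lie only on
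cycles of even length. Thus $m\ge4$. At most two coordinates differ from
$\pm1$, so $t$ lies in no torus with a cycle of length $m-1$. This is ruled out
by the element $(y((m-1)^-),1,\ldots,1)$.

Hence $\eta=1$ and $x$ occurs at least $m$ times. In type $D_n$, and in type
$C_n$ if $x\ne1$, it occurs more than $m$ times, since otherwise its eigenspace
would be of both types. So $\hat t$ is as claimed.

(b) Let $G=\Sp_4(q)$, $q\ge4$. The element $(b_\eps,1)$ places $t$ in a torus
with two 1-cycles, one of them of sign $\eps$. If the two coordinates agree,
the two choices of $\eps$ give $t=(-1,-1)$. Otherwise $t$ lies in no torus with
a 2-cycle. Then $(b_\eps,b_\eps)$ places $t$ in a torus $(1^\eps,1^\eps)$ for
both signs, and $t=(-1,1)$.

(c) Let $G=\Spin_7(q)$. The element $(b_+,b_-,1)$ shows that
$\vhi(x)=x^{\pm1}$ for all coordinates $x$. By $(y(2^-),1)$, one of them is
carried by a cycle $2^-$. This one equals $\pm1$ and occurs twice, and
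$\eta=1$.

(d) Let $G=\Spin_8^\pm(2)$. The element $(\omega,\omega,\omega,1)$ shows that
$t$ is a 3-element. Then $(y(2^-),1,1)$ shows that $t\in\Omega_4^\mp(2)$. So
$\hat t=(\omega,1,1,1)$, or $G$ is twisted and $\hat t=(\omega,\omega,1,1)$.

(e) Let $G=\Spin_8^+(q)$, $q\ge3$. By $(b_+,b_-,1,1)$ there are coordinates
$x_\pm$ with $\vhi(x_\pm)=x_\pm^{\pm1}$. If $t$ lies in a torus with a
4-cycle, then all coordinates agree, so they equal $\pm1$ and $t=1$. The
elements $(y,y^q,y,y^q)$ with $y$ of order $q^2\mp1$ have centralisers of type
$\GL_2^\pm(q^2)$. They therefore place $t$ in tori $(2^+,2^+)$ and
$(2^-,2^-)$. Thus all coordinates are $\pm1$, and $\eta=1$. So
$\hat t=(1,1,-1,-1)$ with eigenspaces of both types. Hence this group does not
occur.

(f) Let $G=\Spin_8^-(q)$, $q\ge3$. We use the following elements, where $y$ has
order $q^2-1$, and $s_5$ is used only for $q\ge5$.
$$\begin{array}{|l|l|}
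\hline
 \text{element}& \text{tori in the centraliser}\\
\hline
 s_1=(b_-,b_-,y(2^-))& (1^-,1^-,2^-),\ (2^+,2^-)\\
 s_2=(b_-,b_-,b_-,1)& (1^-,1^-,1^-,1^+),\ (2^+,1^-,1^+),\ (3^-,1^+)\\
 s_3=(y,y^q,1,1)& (2^+,1^+,1^-),\ (2^+,2^-)\\
 s_4=(b_-,b_-^2,1,1)& (1^-,1^-,1^+,1^-),\ (1^-,1^-,2^-)\\
 s_5=(b_+,b_+^2,1,1)& (1^+,1^+,1^+,1^-),\ (1^+,1^+,2^-)\\
\hline
\end{array}$$
By $s_1$ we have $\hat t=(a,b,c,\vhi(c))$ with $\vhi^2(c)=c^{-1}$, where $a,b$
are carried by a cycle $2^+$ or by two cycles $1^-$. Suppose that
$\vhi(c)\ne c^{\pm1}$. Then $s_2$ places $t$ in a torus $(2^+,1^-,1^+)$ with
$c$ on the 2-cycle. So $c=\pm1$ and $\eta\ne1$, and, say, $\vhi(a)=a$ and
$\vhi(b)=b^{-1}$. In particular $a,b\ne\pm1$. This is incompatible with both
possibilities for $a,b$.

Thus $\vhi(c)=c^{\pm1}$, which gives $c=\pm1$ and $\eta=1$. We may take
$\hat t=(a,b,1,1)$ with $a,b\in\mu_{q^2-1}$. Assume $a,b\ne1$. Then the
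1-eigenspace is of minus type, so the cycle $2^+$ provided by $s_3$ carries
$a,b$, and $b=a^{\pm q}$. By $s_4$, one of $a,b$ is carried by a cycle $1^-$
or $2^-$, and in either case $a^{q+1}=1$. So $\hat t=(a,a,1,1)$. For $q\ge5$
the element $s_5$ gives $a^{q-1}=1$ in the same way. Hence (4) or~(5) holds.

(g) It remains to consider $\hat t=(a,1,\ldots,1)$ with $\eta=1$. Here $a$ is
always carried by a 1-cycle. Outside case~(2), the sign $\delta$ of that cycle
is determined by $a$ or by the type of its eigenspace. Put $\eps=-\delta$.
Unless (1) holds we have $q\ge3$ and $b_\eps\ne\pm1$. For $n\ge4$ use
$(b_\eps,b_\eps,y((n-2)^\pm))$, where the last sign is the type of the form in
type $D_n$ and negative otherwise. For $n\le3$ use $(b_\eps,\ldots,b_\eps)$ in
type $C_n$ and $(b_\eps,b_\eps,b_\eps^2)$ in type $B_3$. No torus in these
centralisers has a cycle $1^\delta$, a contradiction.
\end{proof}

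\begin{thm}   \label{thm:BCDnonunip}
 Every non-unipotent irreducible character of $G$ vanishes on some
 $p$-singular element.
\end{thm}

\begin{proof}
Let $\chi\in\cE(G,t)$ be zero-free, with $t$ as in
Proposition~\ref{prop:series}.

(a) We claim that $\chi$ is semisimple. By Proposition~\ref{prop:ss}(b) we may
assume that $q$ is even, and it suffices to show that the corresponding
unipotent character $\rho$ of $C_{G^*}(t)$ is uniform. In type $D_4$ this
centraliser is of type $A$. Otherwise we are in case~(1) with $q=2$, and $\rho$
is labelled by a symbol $\cS$ of rank $n-1$. Let $m$ be as in the previous
proof. The centralisers of $(y(m^\pm),1,\ldots,1)$ are of type $A$ with
connected centre, so all their class functions are uniform. By
Lemma~\ref{lem:levi}, $\chi$ and hence $\rho$ occur in Deligne--Lusztig
characters from tori with a cycle $m^+$ and from tori with a cycle $m^-$. So
$\cS$ has an $m$-hook and an $m$-cohook. Removing either leaves $\binom0-$ in
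type $C_n$, and $\binom10$ or $\binom{0\ 1}-$ in type $D_n$. By
Lemma~\ref{lem:symbol}, $\rho$ is uniform.

In (b)--(e) we find a non-regular $s$ with $\Theta_t(su)=0$ for all regular
unipotent $u\in C_G(s)$, using Proposition~\ref{prop:ss}(a). Except in
case~(4), the conjugates of $t$ in a torus come from the $F$-stable elements
with the same coordinates and types of eigenspaces as $\hat t$.

(b) In case~(1) let $\la$ be the character of $\mu_{q+1}$ dual to $a$. It has
the same order as $a$. The set $\Irr_t(\bT^F)$ consists of the characters
$\la^{\pm1}$ of the factors belonging to cycles $1^-$. Thus $\Theta_t(su)$ is a
multiple of
$$\Sigma=\sum_x\nu_x\,(\la(x)+\la(x)^{-1}).$$
Here $x$ runs over the distinct coordinates of $s$ in $\mu_{q+1}$, and $\nu_x$
is the mean over $W(s)$ of the number of cycles $1^-$ carrying $x$. According
to the factor of the centraliser belonging to $x$, we have $\nu_x=1$ for
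$\GU_k$ and $\SO_2^-$, $\nu_x=0$ for $\SO_2^+$, and $\nu_x=\frac12$ for all
other symplectic or orthogonal factors. In each line of Table~\ref{tab:zero} we
get $\Sigma=0$. In its last three lines the coordinate following the $i$'s is
on a cycle $1^-$, and the remaining sign is dictated by the type of $G$.

\begin{table}[htbp]
\caption{Zeroes in case~(1)}   \label{tab:zero}
$\begin{array}{|l|c|l|l|}
\hline
 G& a& s& \Sigma\\
\hline
 \text{any},\ q=2& \omega& (\omega,1,\ldots,1)&
   \la(\omega)+\la(\omega^2)+1\\
 \Sp_{2n}(3)& i,-1& (1,-1,i,\ldots,i)& 1+\la(-1)+\la(i)+\la(-i)\\
 \Spin_{2n+1}(3),\ \Spin_{2n}^\pm(3)& i& (-1,-1,1,\ldots,1)& \la(-1)+1\\
 \Spin_8^-(3)& -1& (i,i,-1,1)& 2\la(i)+2\la(-1)\\
 \Spin_{10}^-(3)& -1& (i,i,i,i,1)& 2\la(i)+2\\
 \text{other }\Spin_{2n}^\pm(3),\ n\ge5& -1& (i,i,1,y((n-3)^\mp))&
   2\la(i)+2\\
\hline
\end{array}$
\end{table}

(c) In case~(2), $\Irr_t(\bT^F)$ consists of the quadratic characters of the
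factors belonging to 1-cycles of either sign. Take $s=(b_-,b_-,1,\ldots,1)$.
The mean number of 1-cycles is~1 both in $\GU_2$ and in $\SO_{2n-3}$, so
$\Theta_t(su)=-1+1=0$.

In case~(3), $\Irr_t(\bT^F)$ is empty unless the product of the signs of $\bT$
is the type of the $(-1)$-eigenspace of $t$. It then consists of the product of
the quadratic characters of all factors. Take $s=(1,-1,i,\ldots,i)$. Changing
the signs of both cycles carrying $1$ and $-1$ pairs off the elements of
$W(s)$. It changes the sign of $\sigma(\bT)$, since $-1$ is a square in exactly
one of $\mu_{q\pm1}$. So $\Theta_t(su)=0$.

(d) In case~(4) take $s=(b_-,b_-,b_-^2,1)$. Its centraliser is of type $A_1$,
with tori $(1^-,1^-,1^-,1^+)$ and $(2^+,1^-,1^+)$. The element $t$ has three
conjugates under the Weyl group, given by the splittings of the four
coordinates into two pairs. In the first torus all three are $G^*$-conjugate to
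$t$. They give the products of the quadratic characters of two of the three
factors $\mu_{q+1}$, so $\sigma=1-1-1$. In the second torus only one is
$F$-stable. It gives the product of the quadratic characters of the last two
factors, so $\sigma=1$. Hence $\Theta_t(su)=0$.

(e) In case~(5) let $\la$ be the faithful character of $\mu_{q+1}$ dual to $a$,
and put $f(x)=\la(x)+\la(x)^{-1}$. A conjugate of $\hat t$ has its coordinates
$a^{\pm1}$ on two cycles $1^-$ or on one cycle $2^+$. So each pair of cycles
$1^-$ on which $s$ has components $x,x'$ contributes $f(x)f(x')$ to $\sigma$,
and each cycle $2^+$ with component $x$ contributes $f(x^{1-q})$. Put
$c=f(b_-)$, so that $f(b_-^{1-q})=c^2-2$.

For $q=2$ take $s=(b_-,b_-,y(2^-))$. Here $c=-1$, and the two tori give
$c^2+(c^2-2)=0$. For $q=3$ take $s=(y,y^3,1,1)$ with $y$ of order~8. Both tori
give $f(i)=0$. For $q=4$ take $s=(b_-,b_-,1,1)$. The tori $(1^-,1^-,2^-)$,
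$(1^-,1^-,1^+,1^-)$, $(2^+,2^-)$ and $(2^+,1^+,1^-)$ have equal weight and give
$$c^2+(c^2+4c)+2(c^2-2)=4(c^2+c-1)=0,$$
as $\la(b_-)$ has order~5.

(f) We now deduce that $\chi$ has a $p$-singular zero. The group
$C_{\bG^*}(t)$ is connected in case~(1) with $a\ne-1$, and in cases~(2)
and~(5). In the remaining orthogonal cases the root system of $C_\bG(s)$ is
$A_1$, or the subsystem $A_3$ of $D_5$ belonging to $\GL_4$. Each spans a direct
summand of the weight lattice, so $Z(C_\bG(s))$ is connected. In all these cases
$\chi(su)=0$ by Proposition~\ref{prop:ss}(c).

This leaves $G=\Sp_{2n}(q)$ with $q$ odd and $s=(1,-1,i,\ldots,i)$. Write
$$g=su=(v,-v',h)\in\Sp_2(q)\times\Sp_2(q)\times\Sp_{2n-4}(q),$$
where the unipotent elements $v,v'\ne1$ may be chosen freely. The regular
elements of $\Sp_{2n-4}(q)$ with all eigenvalues $\pm i$ form one class, which
contains $\pm h$. If $\chi(-1)=-\chi(1)$, choose $v'=v$. Then $g$ is conjugate
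to $-g$, so $\chi(g)=0$. Otherwise choose $v'$ not conjugate to $v$ in
$\Sp_2(q)$. Then the outer diagonal automorphism maps the class of $g$ to that
of $-g$. So all semisimple characters in $\cE(G,t)$ agree on $g$, and
$\chi(g)=\pm\Theta_t(g)=0$.
\end{proof}

\subsection{Unipotent characters}

\begin{thm}   \label{thm:BCDunip}
 Every non-trivial unipotent character of $G$ vanishes on some $p$-singular
 element.
\end{thm}

\begin{proof}
Let $\cS$ be the symbol of a counterexample. By Lemma~\ref{lem:unip}(a), $q$ is
even and $\cS$ has at least three singles. First assume that $\bG$ is not of
type $D_4$, and let $m$ be as before. Apply Lemma~\ref{lem:unip}(b) to
$(y(m^\pm),1,\ldots,1)$, or to $(b_\pm,1)$ if $n=2$. By Asai's theorem, the
symbol of a trivial character can be reached from $\cS$ both by removing an
$m$-hook and by removing an $m$-cohook. These symbols are $\binom1-$ in type
$C_n$, and $\binom20$ and $\binom{0\ 2}-$ in type $D_n$. This contradicts
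Lemma~\ref{lem:symbol}.

In type $D_4$ use $(b_-,1,1,1)$, whose centraliser is of type $A_3$. Then $\cS$
arises by adding a 1-cohook to a shift of $\binom30$ or $\binom{0\ 3}-$. For
every repeated entry $x$ of such a symbol, $x+1$ is an entry as well. So adding
a 1-cohook does not increase the number of singles, again a contradiction.
\end{proof}

\section{Exceptional groups}   \label{sec:exc}

In this section $G$ is of exceptional type, other than $\tw2B_2(q)$,
$\tw2G_2(q)$ and $G_2(3)$. As $G$ is quasi-simple, $q\ge4$ for $G_2(q)$ and
$q=2^{2f+1}\ge8$ for $\tw2F_4(q)$.

\subsection{Admissible Levi subgroups}
Table~\ref{tab:levi} lists the classes of proper non-toral $d$-split Levi
subgroups for the values of $d$ that we need, see \cite{BMM} or
\cite[\S3.5]{GM}. For $(q,d)\ne(2,6)$ let $r_d$ be a Zsigmondy prime divisor of
$\Phi_d(q)$.

\begin{table}[htbp]
\caption{Some $d$-split Levi subgroups}   \label{tab:levi}
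$\begin{array}{|l|r|l||l|r|l|}
\hline
 G& d& \bL^F& G& d& \bL^F\\
\hline
 F_4& 3& \Phi_3.A_2(q)\text{ (two classes)}& E_7& 5& \Phi_1\Phi_5.A_2(q)\\
 & 4& \Phi_4.B_2(q)& & 10& \Phi_2\Phi_{10}.\tw2A_2(q)\\
 & 6& \Phi_6.\tw2A_2(q)\text{ (two classes)}& & 12& \Phi_{12}.A_1(q^3)\\
\hline
 E_6& 5& \Phi_1\Phi_5.A_1(q)& E_8& 7& \Phi_1\Phi_7.A_1(q)\\
 & 6& \Phi_6.A_2(q^2),\ \Phi_3\Phi_6.\tw2A_2(q)& & 9& \Phi_9.A_2(q)\\
 \tw2E_6& 10& \Phi_2\Phi_{10}.A_1(q)& & 14& \Phi_2\Phi_{14}.A_1(q)\\
 & 3& \Phi_3.A_2(q^2),\ \Phi_3\Phi_6.A_2(q)& & 12&
   \Phi_{12}.\tw3D_4(q),\ \Phi_{12}.\tw2A_2(q^2)\\
\hline
\end{array}$
\end{table}

\begin{lem}   \label{lem:adm}
 If $(q,d)\ne(2,6)$, each $\bL$ in Table~\ref{tab:levi} is the centraliser of
 an $r_d$-element of $G$. The two $6$-split Levi subgroups for $E_6(2)$ are also
 admissible.
\end{lem}

\begin{proof}
The prime $r_d\ge5$ is good for $\bG$, and the Sylow $r_d$-subgroup of
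$Z(\bL)^F$ is cyclic. Its centraliser is $\bL$ by \cite[Prop.~2.2]{CE}.

In $E_6(2)$ let $s_1$ be a Singer cycle of a Levi factor $\SL_6(2)$. The roots
outside $A_5+A_1$ take the values $x^{2^a+2^b+2^c}\ne1$ on $s_1$, where $x$ has
order~63 and $0\le a<b<c\le5$. So $C_\bG(s_1)$ is of type $A_1$. Let $s_2$ have
order~9 in $\Omega_6^-(2)\le\Omega_{10}^+(2)$. The roots outside $D_5$ restrict
to half-spin weights, and these are non-trivial on $s_2$ as
$\pm1\pm2\pm4\not\equiv0\pmod9$. So $C_\bG(s_2)$ is of type $A_1+A_1$. Both
centralisers have a non-trivial central $\Phi_6$-torus, so each lies in one of
the two listed groups. The first has an $F$-stable simple factor, so does not
lie in $\Phi_6.A_2(q^2)$. The second has two orthogonal roots, so does not lie
in $\Phi_3\Phi_6.\tw2A_2(q)$.
\end{proof}

\subsection{Non-unipotent characters}

\begin{thm}   \label{thm:excnonunip}
 Every non-unipotent irreducible character of $G$ vanishes on some
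 $p$-singular element.
\end{thm}

\begin{proof}
Let $\chi\in\cE(G,t)$ be zero-free with $t\ne1$, and put
$\bC=C^\circ_{\bG^*}(t)$. By Lemma~\ref{lem:levi}, $\bC$ contains a conjugate
of $Z^\circ(\bL^*)$ for every admissible $\bL$. Suppose that
Table~\ref{tab:levi} shows two admissible classes for the same $d$. Then $\bC$
contains two non-conjugate tori with order polynomial $\Phi_d$. By the Sylow
theorems for $\Phi_d$-tori, $\Phi_d^2$ divides the order polynomial of $\bC$.
In these cases it follows that $\bC$ contains a Sylow $\Phi_d$-torus of
$\bG^*$. Its centraliser is a maximal torus, which contains $t$.

(a) In $F_4(q)$, the element $t$ thus lies in a torus of order $\Phi_3(q)^2$.
For $q>2$ it also lies in one of the coprime order $\Phi_6(q)^2$. For $q=2$ it
is a 7-element, but $\Phi_4.B_2(2)$ has order prime to~7. In $E_8(q)$ it lies
in a torus of order $\Phi_{12}(q)^2$, which is prime to the order of
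$\Phi_1\Phi_7.A_1(q)$. In each case $t=1$.

(b) In $E_6(q)$ and $\tw2E_6(q)$, the group $\bC$ has a maximal torus with
order polynomial $\Phi_3\Phi_6^2$, respectively $\Phi_3^2\Phi_6$. On its
character group $F$ acts as $qw$, where $w$ has order~6, has no eigenvalue
$\pm1$, and stabilises the root system $\Psi$ of $\bC$. As $\bC$ contains a
non-trivial $\Phi_5$- or $\Phi_{10}$-torus, the coset $W(\Psi)w$ has an element
of order divisible by~5. So 5 divides $|W(\Psi)|$, and $\Psi$ has a unique
component of type $A_4$, $A_5$ or $D_5$. In the first two cases the roots of
$E_6$ orthogonal to that component span a line, and in the last its orthogonal
complement is a line. This line is $w$-stable, a contradiction.

(c) In $E_7(q)$ the order polynomial of $\bC$ is divisible by
$\Phi_5\Phi_{10}\Phi_{12}$. Write $\bC$ as the product of its connected centre
and of the $F$-orbits of its simple factors. Each of the three polynomials has
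degree~4, and at most one of these factors has rank at least~4. So a single
factor accounts for all three, and it is not a torus. By the order formulae
\cite[Tab.~24.1]{MT} it is of type $\tw2D_6$, $D_7$, $\tw2D_7$ or $E_7$. But
$E_7$ has no subsystem $D_7$, and the stabiliser $W(D_6)\times W(A_1)$ of $D_6$
in $W(E_7)$ induces no graph automorphism. So $t=1$.

(d) In $\tw2F_4(q)$ the Levi subgroups $\mu_{q+1}\times\SL_2(q)$ and
$\mu_{q+\sqrt{2q}+1}\times\tw2B_2(q)$ are centralisers of semisimple elements.
By the list in \cite{Sh}, no non-trivial semisimple element has centraliser
order divisible by both $q+1$ and $q+\sqrt{2q}+1$.

(e) Finally let $G=G_2(q)$ and $k=1$, or $G=\tw3D_4(q)$ and $k=3$. Then $G$
contains $\SL_2(q)\circ\SL_2(q^k)$, where the first factor belongs to a long
root $\alpha$. The tori of orders $q-\eps$ and $q^k-\delta$ in the two factors
generate a maximal torus $\bT_{\eps\delta}$. Let $\bL_\eps$ and $\bL'_\delta$ be
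the Levi subgroups centralising the first and the second of them. Their maximal
tori are $\bT_{\eps\pm}$, respectively $\bT_{\pm\delta}$.

The roots take the values $x^j$ with $|j|\le2$ on $\alpha^\vee(x)$. So
$\bL_\eps=C_\bG(\alpha^\vee(b_\eps))$ if $q-\eps\ge3$. On the second torus the
roots other than $\pm\alpha$ take the values $x^j$ with $1\le|j|\le3$ for
$G_2$, and $x^{\pm2q^j}$ and $x^{\pm1\pm q\pm q^2}$ for $\tw3D_4$. So
$\bL'_\delta$ is the centraliser of an element of order $q^k-\delta$, except
when $\delta=1$ and $G$ is $G_2(4)$ or $\tw3D_4(2)$. There the centraliser is
$\SL_3(4)$, respectively the Levi subgroup $7\times\SL_3(2)$. It has one
further class of maximal tori, of order~21, respectively~49.

Let $P$ be the set of pairs $(\eps,\delta)$ such that $t$ lies in a torus dual
to $\bT_{\eps\delta}$. If $t^2\ne1$, then $\bC$ is a torus, is dual to some
$\bL_\eps$ or $\bL'_\delta$, or is of type $A_2$ (see \cite{DeM} for
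$\tw3D_4$). In each case $\eps$ or $\delta$ is constant on $P$. By
Lemma~\ref{lem:levi} it follows that $t$ is an involution, or that $G$ is one
of $G_2(4)$, $\tw3D_4(2)$, $\tw3D_4(3)$. As $\bC$ is of type $A$, and $Z(\bG)=1$
when $p$ is bad, $\chi$ is semisimple by Proposition~\ref{prop:ss}(b). There
are no outer diagonal automorphisms, so $\chi=\pm\Theta_t$. We now use
Proposition~\ref{prop:ss}(a).

Let $t$ be an involution. There is only one class of involutions, so
$\Irr_t(\bT^F)$ consists of all characters of order~2. Take
$s=\alpha^\vee(b_-)$. It is a non-square in
$\bT_{--}^F\cong\mu_{q+1}\times\mu_{q^k+1}$, so $\sigma(\bT_{--})=-1$. It is a
square in the cyclic group $\bT_{-+}^F$, so $\sigma(\bT_{-+})=1$. Hence
$\chi(su)=0$.

Now let $t^2\ne1$. For $G_2(4)$ we get $P=\{(+,-),(-,-)\}$, so $t$ has order~5.
Then $\Irr_t(\bT^F)$ is empty for all maximal tori of $\SL_3(4)$, and
$\chi(su)=0$ for $s$ of order~3 with this centraliser.

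For $\tw3D_4(q)$ with $q\le3$ we get $P=\{(-,+),(-,-)\}$. (For $q=2$ note that
$\bL'_-$ forces $t$ to be a 3-element, which excludes the torus of order~49.)
So $\bC$ is dual to $\bL_-$ and $t$ has order $q+1$. Thus $\Irr_t(\bT^F)$
consists of the characters $\la\circ\gamma$, where $\la$ is a fixed faithful
character of $\mu_{q+1}$ and $\gamma$ runs over the roots with
$\gamma\circ F=-q\gamma$. For $\bT_{--}$ these roots form a system $A_2$
containing $\alpha$, for $\bT_{-+}$ they are $\pm\alpha$, and for $\bT_{+\pm}$
there are none. If $q=3$ take $s=\alpha^\vee(-1)$. The four tori have equal
weight, and $\sigma(\bT_{--})=2-4$ while $\sigma(\bT_{-+})=2$. If $q=2$ take
$s$ of order~9 with centraliser $\bL'_-$. Only the roots $\pm\alpha$ vanish on
$s$, so $\sigma(\bT_{--})=2+2(\la(\omega)+\la(\omega^2))=0$, and
$\sigma(\bT_{+-})=0$. In both cases $\chi(su)=0$.
\end{proof}

\subsection{Unipotent characters}

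\begin{thm}   \label{thm:excunip}
 Every non-trivial unipotent character of $G$ vanishes on some $p$-singular
 element.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:unip}(a) a counterexample $\chi$ lies in a family with more
than one member. We use the degrees and families given in
\cite[\S13.9]{Ca} and \cite{Lu}. For $d$ as in Table~\ref{tab:levi} with
$(q,d)\ne(2,6)$, Lemma~\ref{lem:adm} provides elements of order $pr_d$. So
$\chi$ is not of $r_d$-defect zero, and hence not of $\Phi_d$-defect zero.

(a) Every character in a non-trivial family has degree polynomial divisible by
$\Phi_5$ in type $E_6$, by $\Phi_{10}$ in type $\tw2E_6$, by $\Phi_5$ or
$\Phi_{10}$ in type $E_7$, and by one of $\Phi_7,\Phi_9,\Phi_{14}$ in type
$E_8$. (For $E_8$ this was already noted in \cite[proof of Thm.~6.1]{LM}.)
Each of these divides the order polynomial only once, so these types do not
occur.

(b) In $F_4(q)$ let $s$ be an element of order $q^3+1$ in a Levi factor
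$\Sp_6(q)$, with coordinates $(x,x^q,x^{q^2})$. The roots outside $C_3+A_1$
take the values $x^{\pm q^j}$ and $x^{\pm1\pm q\pm q^2}$ on $s$, none of which
is~1. So $C_\bG(s)$ is a Levi subgroup of type $A_1$, and
Lemma~\ref{lem:unip}(b) excludes $\Phi_6$-defect zero for all $q$. Only four
characters in non-trivial families are not of $\Phi_d$-defect zero for any
$d\in\{3,4,6\}$, namely $\phi_{2,4}'$, $\phi_{2,4}''$, $\phi_{2,16}'$ and
$\phi_{2,16}''$. Their degrees are $\frac12q^a\Phi_4\Phi_8\Phi_{12}$ with
$a\in\{1,13\}$, so Lemma~\ref{lem:unip}(c) with $d=3$ excludes them.

(c) In $G_2(q)$ and $\tw3D_4(q)$, Lemma~\ref{lem:unip}(b) applied to $\bL_-$
excludes $\Phi_2$-defect zero. Applied to $\bL_+$ it excludes $\Phi_1$-defect
zero if $q\ge4$. In $G_2(q)$ this leaves two characters of degree
$\frac13q\Phi_3\Phi_6$, to which Lemma~\ref{lem:unip}(c) applies with $d=2$. In
$\tw3D_4(q)$ we have $p=2$, and all four characters in the non-trivial family
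are of $\Phi_1$- or $\Phi_2$-defect zero. Only the characters of degrees 196
and~52 of $\tw3D_4(2)$ remain. The first has 7-defect zero, so vanishes on
elements of order~14. The second vanishes on an element of order~4 \cite{Atl}.

(d) In $\tw2F_4(q)$ the split Levi subgroup $\mu_{q-1}\times\SL_2(q)$ is the
centraliser of a semisimple element \cite{Sh}. By Lemma~\ref{lem:unip}(b),
$\chi$ lies in the principal series. The three principal series characters in
non-trivial families each have degree divisible by one of
$(q\pm\sqrt{2q}+1)^2$. So $\chi$ has $r$-defect zero for a prime $r$ dividing
$q\pm\sqrt{2q}+1$. The subgroup $\mu_{q\pm\sqrt{2q}+1}\times\tw2B_2(q)$ has
elements of order $2r$, and $\chi$ vanishes on these.
\end{proof}

\section{Zeroes of characters of quasi-simple groups}   \label{sec:final}

We now assemble the preceding results, and then treat the character of $E_8(q)$
mentioned in the introduction.

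\begin{proof}[Proof of Theorem~\ref{thmA:defchar}]
Let $1_G\ne\chi\in\Irr(G)$. By Burnside's theorem $\chi(g)=0$ for some $g$. If
$Z(G)$ has an element $z$ of order $p$, then $\chi(gz)=0$ too, and one of
$g,gz$ is $p$-singular. Otherwise $G$ is a quotient of $\bG^F$ by a central
$p'$-subgroup, since exceptional Schur multipliers are $p$-groups
\cite[\S24.2]{MT}. So we may assume $G=\bG^F$. Every non-trivial irreducible
character of $\Sp_6(2)$ vanishes on an element of order 8, 10 or~12
\cite{Atl}. All other groups not listed in the statement are covered by
Theorems~\ref{thm:A}, \ref{thm:BCDnonunip}, \ref{thm:BCDunip},
\ref{thm:excnonunip} and~\ref{thm:excunip}.

For the converse let $q=p^f$ with $f>6$. By Zsigmondy's theorem $q-\eps$ has a
prime divisor larger than $f$. So Proposition~\ref{prop:examples} applies to the
groups in~(1) for all large $f$. For the other groups, recall that $\chi(su)$
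and $\chi(s)$ are congruent modulo any prime ideal above $p$. It therefore
suffices that $\chi(s)$ be an integer prime to $p$ for all non-regular
semisimple $s$. This holds for the following characters:
\begin{itemize}
 \item those of degree $q^2+1$ of $\tw2B_2(q)$, where only $s=1$ occurs;
 \item those of degree $q^3+1$ of $\tw2G_2(q)$, where $s^2=1$ and the value on
  involutions is $\pm(q+1)$ (compare \cite[Thm.~1.1]{PZ});
 \item those of degree~10 of $\PSp_4(3)$ and that of degree~14 of $G_2(3)$,
  whose values on the relevant $s\ne1$ are $\pm2$ \cite{Atl}.\qedhere
\end{itemize}
\end{proof}

\begin{prop}   \label{prop:E8}
 Let $G=E_8(q)$ with $q$ odd, and $\ell$ an odd prime dividing $q^2+1$. Let
 $t\in G^*$ be an involution with centraliser of type $D_8$. Then the
 semisimple character $\chi\in\cE(G,t)$ vanishes on an $\ell$-singular element.
\end{prop}

\begin{proof}
(a) We use the standard coordinates $e_1,\ldots,e_8$ for the root lattice $X$
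of $E_8$, in which the integral roots form a system $D_8$. Let $c,b,y\in K$
have orders $\ell$, $q+1$ and $q^3-1$, respectively. The element
$$(c,c^q,b,y,y^q,y^{q^2},1,1)$$
of a torus $(2^-,1^-,3^+,1^+,1^+)$ of $\SO_{16}^+(q)$ has trivial spinor norm.
Let $s\in G$ be the image of a lift to $\Spin_{16}^+(q)$. It is
$\ell$-singular. For a non-integral root $\gamma$ the $\ell$-part of
$\gamma(s)^2$ is $c^{\pm1\pm q}\ne1$. So the roots of $C_\bG(s)$ are
$\pm e_7\pm e_8$, and $|W(s)|=4$. The four tori $\bT_w$ have cycles
$(2^-,1^-,3^+)$ on the first six coordinates. On the last two they have
$(1^+,1^+)$, $(1^-,1^-)$, and twice $(2^+)$.

(b) The involutions in $\bT_w^{*F}$ are the $x(-1)$, where $x\in X$ represents
a non-zero $F$-fixed class of $X/2X$. The corresponding character $\theta_x$ is
the restriction of $\frac12(F-1)x\in X$ to $\bT_w^F$. It lies in
$\Irr_t(\bT_w^F)$ if and only if $(x,x)\equiv0\pmod4$. The 135 non-zero classes
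with this property are:
\begin{itemize}
 \item the class of $2e_7$, which contains all $\pm2e_j$;
 \item 64 classes $\gamma+2e_7$, one for each pair $\pm\gamma$ of non-integral
  roots; and
 \item 70 classes $\sum_{j\in I}\pm e_j$ with $|I|=4$, determined by the
  partition into $I$ and its complement and by the parity of the number of
  minus signs.
\end{itemize}

(c) The first class is fixed for all four tori. Here $(F-1)e_7$ is an integral
combination of $e_7\pm e_8$, so $\theta_x(s)=1$. A class of the second kind is
never fixed, because of the cycle $2^-$. If a class of the third kind is fixed,
then $I$ is a union of cycles, as there is a cycle of odd length. So we may
take $I=\{4,5,6,j\}$, and the class is fixed precisely when $j$ lies on a cycle
$1^+$. This happens only for the first torus, with $x=e_4+e_5+e_6\pm e_j$ and
$j\in\{7,8\}$. For these four classes $Fx=qx$, so
$$\theta_x(s)=(y^{1+q+q^2})^{(q-1)/2}=-1.$$
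Proposition~\ref{prop:ss} now gives
$\pm\chi(su)=\frac14\big((1-4)+1+1+1\big)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA:zeroes}]
By \cite[Thm.~6.1]{LM}, either (2) or~(3) holds, or $G$ is of Lie type in
characteristic $\ell$, or $G$, $\ell$ and $\chi$ are as in
Proposition~\ref{prop:E8}. That proposition excludes the last possibility, and
in defining characteristic Theorem~\ref{thmA:defchar} gives~(1).
\end{proof}

\begin{rem}
For the groups in Theorem~\ref{thmA:defchar}(1), every zero-free character is
semisimple by Proposition~\ref{prop:ss}(b). We have not determined exactly which
semisimple characters occur, nor which of the finitely many groups in each
characteristic not covered by Proposition~\ref{prop:examples} have a
non-trivial one.
\end{rem}

\end{document}
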